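\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bell}{Bell}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Partial Commitment and Randomization in Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When does Sender gain from committing to only some features of his messages, such as their average or their distribution? With finitely many actions and states, Kamenica and Lin showed that, generically, full commitment beats cheap talk exactly when its optimal use requires randomization. We prove this equivalence for every technology that caps linear statistics of Sender's strategy, provided that in each state some statistic depends on the message. With at least three actions and two states, the proviso is also necessary. The result covers GPA caps and mandated curves, and it answers their open question about curves. We also settle their questions about large action sets. With $n\geq2$ states, the share of preferences for which full commitment has no value is asymptotic to $\Bell(n)\big(\frac{n+1}{\log|A|}\big)^{n(n-1)}$. The supremum of this share over all priors and all $n\geq2$ is asymptotic to $18/\log^2|A|$.

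\medskip
\noindent\textit{Keywords}: Bayesian persuasion; cheap talk; partial commitment

\noindent\textit{JEL Codes}: D82, D83
\end{abstract}

\section{Introduction}

Commitment is usually partial. A school can publish a maximum GPA or a grading curve much more easily than it can bind itself to a rule for grading each student. In this paper we ask when such limited promises leave Sender strictly better off than cheap talk does.

For full commitment, \citet{KL} give a clean answer. With finitely many states and actions and generic preferences, Bayesian persuasion beats cheap talk exactly when no partitional experiment solves the persuasion problem. For commitment to a distribution of messages, they prove one direction of the analogous statement when Sender's utility is strictly supermodular. They ask whether that assumption is needed.

We extend their equivalence to a broad class of commitment technologies. A technology lets Sender announce which messages he may use and cap the expectations of given functions of the message and the state. Cheap talk, GPA caps, curves, and full commitment are special cases. A state is a \emph{blind spot} if none of these functions depends on the message in that state. We show that, generically, a technology without blind spots is valuable if and only if a Sender who has it values randomization (Theorem \ref{thm:main}). With at least three actions and two states, the equivalence fails for every technology with a blind spot. The direction that Kamenica and Lin ask about needs no assumption on Sender's utility.

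The other direction comes from a property of cheap talk. Generically, any equilibrium in which Sender mixes between messages that get different responses can be improved by a single cap (Theorem \ref{thm:ct}). Sender conveys the same information as before, and the cap lets Receiver respond to it more favorably.

We also determine how often commitment is valuable when there are many actions. For a fixed action set $A$, Kamenica and Lin show that the share of preferences for which full commitment has no value tends to $|A|^{-|A|}$ as the state space grows. They leave open what happens if the action set grows first, or if both grow together. We find the exact asymptotics of the share for each fixed number of states. We also show that it is at most $(18+o(1))/\log^2|A|$ for all priors and all state spaces with at least two states, and that this bound is sharp (Theorem \ref{thm:share}).

\subsection*{Illustrative example}

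A student is equally likely to be weak or strong. An employer offers her a trainee, routine, or senior post. The payoffs of her school and of the employer are as follows.
\[
\begin{array}{c|ccc}
\text{school}&\text{trainee}&\text{routine}&\text{senior}\\\hline
\text{weak}&1/2&0&1\\
\text{strong}&0&1/2&1
\end{array}
\qquad
\begin{array}{c|ccc}
\text{employer}&\text{trainee}&\text{routine}&\text{senior}\\\hline
\text{weak}&1&0&-2\\
\text{strong}&-2&0&1
\end{array}
\]
In the school's best cheap-talk equilibrium, all strong students and half of the weak ones get the high grade. The low grade leads to a trainee post. The high grade leads to a coin flip between the other two posts, which keeps the school indifferent about how to grade weak students. The school earns $5/8$.

Now let the school cap its GPA at the current level, so that at most three quarters of the grades are high. The coin flip is no longer needed. If the high grade always leads to a senior post, the same grading scheme is optimal under the cap, and the school earns $7/8$. No deterministic scheme earns more than $3/4$. So both the cap and randomization are valuable.

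Suppose instead that only the grades of strong students can be monitored, which makes the weak state a blind spot. The school still earns at most $5/8$, while the best deterministic scheme it can sustain earns $1/4$. Randomization is valuable, but this form of commitment is not.

\subsection*{Related literature}

Our model lies between cheap talk \citep{CS} and Bayesian persuasion \citep{KG}. The closest paper is \citet{KL}. Our Theorem \ref{thm:main} contains their Theorems 1 and 6, our Theorem \ref{thm:ct} contains their Theorem 2, and our Theorem \ref{thm:share} treats the limits that their Theorem 3 leaves open. \citet{CD} and \citet{Hancart} give other conditions under which full commitment has no value.

Commitment to a distribution of messages is the credible persuasion of \citet{LL}, and \citet{Jain} relates such commitment to dynamic cheap talk. In \citet{Min} and \citet{LRS}, commitment binds with an exogenous probability. Our results do not cover those models.

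\citet{Park} shows that generic cheap-talk games have finitely many equilibria in reduced form. Theorem \ref{thm:ct} uses a related regularity property, Lemma \ref{lem:direct}. That lemma is a version of Whiteley's theorem on incidences between points and hyperplanes with generic normals \citep{Whiteley}. Similar counting arguments appear in \citet{Ath} and \citet{BGM}. We prove the version that we need.

Theorem \ref{thm:share} uses the formula of \citet{AW} for the expected number of vertices of a random polytope. The logarithmic coordinates and the local-dependence argument in its proof follow \citet{BR} and \citet{CY}.

\section{Set-up and definitions}

\subsubsection*{Preferences, shares, and genericity}

We adopt the framework of \citet{KL}. The action set $A$ and the state space $\Omega$ are finite, and the common prior $\mu_0$ is interior. An \emph{environment} is a pair of utility functions $u_S,u_R:A\times\Omega\to[0,1]$, for Sender (he) and Receiver (she). The \emph{share} of a set of environments is its Lebesgue measure. A claim holds \emph{generically} if it holds for a share of one.

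\subsubsection*{Strategies and cheap talk}

The message space $M$ is finite, with $|M|>\max\{|A|,|\Omega|\}$. A profile consists of strategies $\sigma:\Omega\to\Delta M$ and $\rho:M\to\Delta A$, and it gives player $i$ the expected payoff $U_i(\sigma,\rho)$. We write $M_\sigma$ for the set of messages sent with positive probability. A profile is \emph{partitional} if each state sends one message with probability one. It is \emph{R-BR} if $\rho$ maximizes $U_R(\sigma,\cdot)$.

A \emph{cheap-talk equilibrium} is an R-BR profile in which $\sigma$ maximizes $U_S(\cdot,\rho)$. The \emph{cheap-talk payoff} is Sender's highest payoff in such an equilibrium. \emph{Cheap-talk Sender values randomization} if no partitional cheap-talk equilibrium attains it.

\subsubsection*{Commitment technologies}

A \emph{statistic} is a function $g:M\times\Omega\to\R$. Its average under $\sigma$ is
\[
\bar g(\sigma)=\sum_{\omega,m}\mu_0(\omega)\sigma(m|\omega)g(m,\omega).
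\]
A \emph{technology} is a finite set $G$ of statistics. A \emph{policy} consists of a list $M'\subseteq M$ of admissible messages and a cap $c_g\in\R$ for each $g\in G$. It \emph{permits} $\sigma$ if $M_\sigma\subseteq M'$ and $\bar g(\sigma)\leq c_g$ for all $g\in G$.\footnote{Floors and exact targets are obtained by including $-g$ in $G$. Appendix \ref{app:list} shows that Theorems \ref{thm:main} and \ref{thm:ct} do not need the list if the statistics depend only on the message.} A \emph{$G$-equilibrium} is an R-BR profile $(\sigma,\rho)$ such that, for some policy, $\sigma$ maximizes $U_S(\cdot,\rho)$ among the permitted strategies. Every cheap-talk equilibrium is a $G$-equilibrium.

The leading examples are these.
\begin{itemize}
\item A \emph{GPA cap} has one statistic, a non-constant function of the message.
\item A \emph{curve} has the indicators of all messages. Its equilibria are the curve equilibria of \citet{KL}.
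\item \emph{Full commitment} has the indicators of all pairs $(m,\omega)$. Every R-BR profile is then an equilibrium, so this is Bayesian persuasion.
\end{itemize}
A state $\omega$ is a \emph{blind spot} of $G$ if $g(\cdot,\omega)$ is constant for every $g\in G$. None of the three examples has a blind spot.

\subsubsection*{Value of commitment and value of randomization}

The \emph{$G$-payoff} is the supremum of $U_S$ over $G$-equilibria. We say that \emph{$G$ is valuable} if the $G$-payoff exceeds the cheap-talk payoff. We say that \emph{$G$-committed Sender values randomization} if the $G$-payoff exceeds the maximum of $U_S$ over partitional $G$-equilibria.\footnote{This maximum exists. There are finitely many partitional $\sigma$. For each, we may use the policy $M'=M_\sigma$, $c_g=\bar g(\sigma)$, and the set of $\rho$ that complete an equilibrium is compact. Babbling is a partitional equilibrium.}

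\section{Value of commitment and randomization under partial commitment}

We first relate the value of a technology to the way Sender uses it. Throughout, $A$, $\Omega$, $\mu_0$, and $G$ are fixed, and genericity refers to preferences.

\begin{thm}\label{thm:main}
Consider the statement ``$G$ is valuable if and only if $G$-committed Sender values randomization.''
\begin{enumerate}
\item[(i)] If $G$ has no blind spot, the statement holds generically.
\item[(ii)] For generic $u_R$, its only-if direction holds for every $G$ and every $u_S$.
\item[(iii)] If $G$ has a blind spot, $|A|\geq3$, and $|\Omega|\geq2$, its if direction fails for a positive share of environments.
\end{enumerate}
\end{thm}

The theorem identifies exactly the technologies for which the equivalence is generic.\footnote{If $|A|\leq2$ or $|\Omega|=1$, it is generic for every $G$. See Appendix \ref{app:main}.} We explain part (ii) here and the if direction of part (i) in the next section. Part (iii) extends the illustrative example. All proofs are in the Appendix.

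By linear programming duality, caps act on Sender like prices on messages, except that he never pays them. Take a partitional $G$-equilibrium and scale its prices down. If they reach zero without upsetting Sender's incentives, we have a cheap-talk equilibrium. Otherwise, at some positive scale, Sender becomes indifferent in some state between his own message and a more expensive one. The more expensive message must lead to an action that he likes better. Sending it with a small probability raises his payoff and is optimal under slightly adjusted caps. Receiver does not react, since her responses to a partition are generically strict. So a partitional equilibrium can be optimal only if it needs no commitment.

The same argument compares technologies. Say that $G'$ is \emph{stronger} than $G$ if every $G$-equilibrium is a $G'$-equilibrium.

\begin{cor}\label{cor:mono}
Generically, if Sender values randomization under some technology, he values it under every stronger one.
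\end{cor}

\section{Value of partial commitment and randomization in cheap talk}

We now start from a Sender who has no commitment. Following \citet{Park}, say that a cheap-talk equilibrium is in \emph{reduced form} if distinct messages in $M_\sigma$ induce distinct lotteries over actions. Merging messages that induce the same lottery puts any equilibrium in reduced form and leaves payoffs unchanged.

\begin{thm}\label{thm:ct}
Suppose $G$ has no blind spot. Generically, the following holds for every non-partitional cheap-talk equilibrium $(\sigma,\rho)$ in reduced form. After a renaming of the messages, there are $G$-equilibria $(\sigma,\rho')$, with $\rho'$ arbitrarily close to $\rho$ on $M_\sigma$, that need only one cap and give Sender strictly more than $(\sigma,\rho)$.

In particular, generically, $G$ is valuable whenever cheap-talk Sender values randomization.
\end{thm}

Under full commitment, \citet{KL} improve on a mixed equilibrium by splitting posteriors and breaking Receiver's ties in Sender's favor. Those changes may violate Sender's incentive constraints, so they are not available here. We instead put a small price on one statistic and adjust Receiver's lotteries so that all of Sender's indifferences are preserved.

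The first step shows that this adjustment exists. Each message $m$ has a set of states in which it is optimal for Sender and a set of actions that follow it. For a utility function $u$, let $K_m(u)$ be the space of signed measures on those states under which $u$ is indifferent among those actions. Generically, $\R^\Omega$ is the direct sum of the spaces $K_m(u_S)$, and also of the spaces $K_m(u_R)$. The first fact lets us solve for the adjustment.

The second step computes its effect. The prior has two decompositions, $\mu_0=\sum_mx_m$ with $x_m\in K_m(u_R)$ and $\mu_0=\sum_my_m$ with $y_m\in K_m(u_S)$. The first is the equilibrium distribution of messages and states. A small price $\lambda$ on $g$ changes Sender's payoff by exactly
\begin{equation}\label{eq:gain}
\lambda\sum_m(x_m-y_m)\cdot g(m,\cdot).
\end{equation}

The third step signs this effect. Expression \eqref{eq:gain} averages to zero over renamings of the messages, so it is positive for some renaming unless it vanishes for all of them. But $x$ is computed from Receiver's utility and $y$ from Sender's. We show that without blind spots, \eqref{eq:gain} generically vanishes for all statistics and renamings only if the equilibrium is partitional.

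\section{Application to grading}

In the grading application of \citet{KL}, Sender is a school, messages are grades, and the state lists a student's payoff-relevant attributes. The school randomizes by conditioning grades on irrelevant attributes. A grading scheme is \emph{fair} if it ignores those attributes, so fair schemes correspond to partitional strategies.

Their main theorem implies that a school that gains from a curve would choose an unfair scheme if it had full commitment. Theorem \ref{thm:main} describes what the school does with the commitment it actually has. If it gains from a curve, then every fair scheme that a curve can sustain is strictly worse than some unfair scheme that a curve can sustain. This holds for all preferences of the school and generic preferences of employers, so supermodularity is not needed. The same is true of a GPA cap.

For generic preferences the converse holds too. If fairness is costly for a school that can adopt a curve or a GPA cap, then that school strictly prefers the policy to discretionary grading.

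\section{How often is commitment valuable with many actions?}

Let $\Bell(n)$ be the number of partitions of a set with $n$ elements. Logarithms are natural.

\begin{thm}\label{thm:share}
Fix $n\geq2$ and let $|A|\to\infty$.
\begin{enumerate}
\item[(i)] If $|\Omega|=n$, the share of environments in which full commitment has no value is
\[
(1+o(1))\,\Bell(n)\left(\frac{n+1}{\log|A|}\right)^{n(n-1)},
\]
uniformly over interior priors.
\item[(ii)] The same formula gives the supremum of that share over all $\Omega$ with $|\Omega|\geq n$ and all interior priors.
\item[(iii)] Fix $\Omega$ with $|\Omega|=n$ and fix $\mu_0$. The share of environments in which cheap-talk Sender values randomization tends to one. So does the share in which $G$ is valuable, for any sequence of technologies without blind spots. The cheap-talk payoff converges in measure to $1$.
\end{enumerate}
\end{thm}

Taking $n=2$ in part (ii) resolves both of the limits that \citet{KL} leave open.

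\begin{cor}
As $|A|\to\infty$, the share of environments in which full commitment has no value is at most $(18+o(1))/\log^2|A|$, however the prior and $|\Omega|\geq2$ vary with $A$. The constant $18$ is optimal.
\end{cor}

To see where the formula comes from, think of the payoffs as independent uniform draws. Almost all actions that are ever best responses are so only at beliefs very close to certainty. About
\[
N=\left(\frac{\log|A|}{n+1}\right)^{n-1}
\]
of them are associated in this way with each state. Starting from a partition, Sender can induce any of them by occasionally almost revealing that state. So a partition is optimal roughly when, in each state, it gives Sender more than all $N$ alternatives. This has probability about $N^{-n}$, and there are $\Bell(n)$ partitions.

When $\Omega$ is large, there are too many partitions to sum over. However, an optimal partition must be a cheap-talk equilibrium, and the expected number of partitional equilibrium outcomes with $r$ actions is at most $1/r!$ for every $\Omega$. This leads to part (ii).

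We close with two comments. First, part (iii) shows that with many actions and a fixed state space, the value of commitment is typically positive but small. Second, the rates in parts (i) and (ii) concern full commitment. For weaker technologies we prove only the limit in part (iii), without a rate or uniformity in $\Omega$.

\appendix
\section{Appendix}

\subsection{Notation and terminology}

For $u\in\R^{A\times\Omega}$, write $u(a)=u(a,\cdot)\in\R^\Omega$. For $\alpha\in\R^A$, write $u(\alpha)=\sum_a\alpha(a)u(a)$, with coordinates $u(\alpha,\omega)$. Let $\rho_m=\rho(\cdot|m)$. The case $|A|=1$ is trivial, so we assume $|A|\geq2$.

A \emph{price schedule} is a function $h=\sum_{g\in G}\lambda_gg$ with all $\lambda_g\geq0$. It \emph{supports} $(\sigma,\rho)$ if
\begin{equation}\label{eq:support}
u_S(\rho_{m'},\omega)-u_S(\rho_m,\omega)\leq h(m',\omega)-h(m,\omega)
\quad\text{whenever }\sigma(m|\omega)>0\text{ and }m'\in M_\sigma.
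\end{equation}

\begin{lem}\label{lem:prices}
An R-BR profile is a $G$-equilibrium if and only if some price schedule supports it. Only the statistics with $\lambda_g>0$ need to be capped.
\end{lem}

\begin{proof}
Given $\rho$ and a policy, Sender solves a linear program, and the multipliers on the caps satisfy \eqref{eq:support}. Conversely, suppose \eqref{eq:support} holds. Use the list $M_\sigma$, set $c_g=\bar g(\sigma)$ if $\lambda_g>0$, and make the other caps vacuous. Any permitted $\sigma'$ has
\[
U_S(\sigma',\rho)-U_S(\sigma,\rho)\leq\sum_g\lambda_g\big(\bar g(\sigma')-\bar g(\sigma)\big)\leq0.\qedhere
\]
\end{proof}

\subsection{Generic environments for the proofs}

As in \citet{KL}, $u_R$ satisfies \emph{partitional-unique-response} if Receiver has a unique best response to the prior conditioned on any non-empty subset of $\Omega$. This fails only on a finite union of hyperplanes.

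Let $\mathbb F$ be the countable field generated by the entries of $\mu_0$ and the values of the statistics in $G$. Call an environment \emph{free} if its $2|A||\Omega|$ payoffs are algebraically independent over $\mathbb F$. In other words, any polynomial over $\mathbb F$ that vanishes at $(u_S,u_R)$ vanishes identically. There are countably many non-zero polynomials over $\mathbb F$, and each vanishes on a null set, so free environments are generic. They satisfy partitional-unique-response.

\subsection{Key Proposition}

\begin{prop}\label{prop:key}
If the environment is free and $G$ has no blind spot, then every non-partitional cheap-talk equilibrium in reduced form can be improved in the way stated in Theorem \ref{thm:ct}.
\end{prop}

Fix a free environment and a cheap-talk equilibrium $(\sigma,\rho)$ in reduced form. Unless we say otherwise, $m$ ranges over $M_\sigma$. Define
\begin{gather*}
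x_m(\omega)=\mu_0(\omega)\sigma(m|\omega),\qquad v(\omega)=\max_mu_S(\rho_m,\omega),\\
B_m=\Supp\rho_m,\qquad T_m=\{\omega:u_S(\rho_m,\omega)=v(\omega)\}.
\end{gather*}
Holding these sets fixed, define for any $u\in\R^{A\times\Omega}$
\[
K_m(u)=\{y\in\R^\Omega:\Supp y\subseteq T_m,\ y\cdot u(a)=y\cdot u(b)\text{ for all }a,b\in B_m\}.
\]
The equilibrium conditions give $0\neq x_m\in K_m(u_R)$. The $(|B_m|-1)\times|T_m|$ matrix of payoff differences that defines $K_m(u_R)$ has algebraically independent entries, so it has full rank. Hence
\begin{equation}\label{eq:count}
|T_m|\geq|B_m|.
\end{equation}

\begin{lem}\label{lem:direct}
If $y_m\in K_m(u_S)$ for each $m$ and $\sum_my_m=0$, then every $y_m$ is zero.
\end{lem}

\begin{proof}
Let $H$ be the disjoint union of $\Omega$ and $A$, and let $d=|A|-1$. Call a $d$-dimensional subspace $C\subseteq\R^H$ \emph{uniform} if its projection onto any $d$ coordinates is bijective. In that case, for $W\subseteq H$ with $|W|\geq d$, the vectors of $C^\perp$ supported in $W$ form a space of dimension $|W|-d$. In particular, each set $Q$ of size $d+1$ supports a non-zero $c_Q\in C^\perp$, unique up to scale. Call an indexed family of such sets \emph{sparse} if any $j\geq1$ of its members cover at least $j+d$ elements. Let
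\[
C(u)=\Big\{(u(\alpha),\alpha):\alpha\in\R^A,\ \sum_a\alpha(a)=0\Big\}\subseteq\R^H.
\]

\emph{Step 1: $C(u_S)$ is uniform, and the vectors $c_Q$ of any sparse family are linearly independent.}
The entries of $c_Q$ can be taken to be signed $d\times d$ minors of a basis matrix of $C(u)$. So both properties amount to the non-vanishing of integer polynomials in $u$. It therefore suffices to find, for a given sparse family, one real $u$ that has them.

Let $Y$ be a matrix with columns indexed by $H$ and one row for each member $Q$, with that row supported in $Q$. For each $Z\subseteq H$ of size $d$, the sets $Q\setminus Z$ satisfy Hall's condition and so have distinct representatives. Hence, for generic values of the unrestricted entries of $Y$, the submatrix of columns outside $Z$ has full row rank for every $Z$. It follows that $\ker Y$ projects onto $\R^Z$ for every $Z$. So $d$ generic vectors of $\ker Y$ span a uniform subspace $C$. The rows of $Y$ are its vectors $c_Q$, and they are independent.

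By uniformity, $C$ projects bijectively onto a hyperplane of $\R^A$ whose normal has no zero entry. Rescaling coordinates preserves both properties and turns that hyperplane into $\{\sum_a\alpha(a)=0\}$. Then $C=C(u)$ for some $u$.

\emph{Step 2: the equilibrium gives a sparse family.}
From now on let $C=C(u_S)$. Put
\[
H_m=T_m\cup(A\setminus B_m),\qquad \xi_m=(u_S(\rho_m),\rho_m),\qquad \xi=(v,0).
\]
The vectors $\xi_m$ are distinct, their differences lie in $C$, and $\xi_m$ agrees with $\xi$ on $H_m$. By \eqref{eq:count}, $|H_m|\geq d+1$. Choose $Z_m\subset H_m$ of size $d$, and consider the family of sets $Z_m\cup\{e\}$, indexed by the pairs $(m,e)$ with $e\in H_m\setminus Z_m$. Fix $m_1\in M_\sigma$. A vector $c_Q$ that comes from message $m$ is orthogonal to $\xi-\xi_m$ and to $C$, and hence to $\xi-\xi_{m_1}$.

Suppose the family is not sparse. Take a minimal subfamily that is not sparse, with $j$ members and union $W$. Then $j\geq2$ and $|W|-d\leq j-1$. Any $j-1$ of its vectors $c_Q$ are independent by Step 1, so they span all vectors of $C^\perp$ supported in $W$. Therefore $\xi-\xi_{m_1}$ agrees on $W$ with some $c\in C$. If $m$ contributes a member $Q$ to the subfamily, then $\xi_m-\xi_{m_1}-c$ lies in $C$ and vanishes on $Q$, so it is zero. As the $\xi_m$ are distinct, only one message contributes. But then $|W|=d+j$, a contradiction.

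\emph{Step 3: conclusion.}
For $a\in B_m$ we have $y_m\cdot u_S(a)=y_m\cdot u_S(\rho_m)=y_m\cdot v$. Define $w_m\in\R^A$ by $w_m(a)=y_m\cdot(v-u_S(a))$. Then $(y_m,w_m)$ lies in $C^\perp$ and is supported in $H_m$. By dimension, it is a combination of the $|H_m|-d$ vectors $c_Q$ that come from $m$. Moreover, $\sum_my_m=0$ implies $\sum_m(y_m,w_m)=0$. By Steps 1 and 2, every term of this sum is zero.
\end{proof}

Choose $b_m\in B_m$ for each $m$. Let $\Phi_u$ be the linear map that takes $(y_m)_m\in\prod_m\R^{T_m}$ to the vector $\sum_my_m\in\R^\Omega$ together with the numbers $y_m\cdot(u(a)-u(b_m))$ for all $m$ and $a\in B_m\setminus\{b_m\}$. It is injective exactly when the sum of the spaces $K_m(u)$ is direct.

For a diagonal $\Omega\times\Omega$ matrix $D$ with positive diagonal entries $D_i$, let $Du$ be the utility function $a\mapsto Du(a)$. Then
\begin{equation}\label{eq:scale}
K_m(Du)=D^{-1}K_m(u).
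\end{equation}

\begin{lem}\label{lem:span}
The maps $\Phi_{u_S}$ and $\Phi_{u_R}$ are invertible. In particular, $\R^\Omega=\bigoplus_mK_m(u)$ for $u=u_S$ and for $u=u_R$.
\end{lem}

\begin{proof}
Lemma \ref{lem:direct} says that $\Phi_{u_S}$ is injective. So some maximal minor of $\Phi_u$ is a non-zero polynomial, and $\Phi_{u_R}$ is injective too. By \eqref{eq:scale}, so is $\Phi_{Du_R}$ for every $D$.

The map $\Phi_{u_R}$ takes $(x_m)_m$ to $(\mu_0,0)$. So the matrix of $\Phi_u$, augmented by the column $(\mu_0,0)$, has dependent columns at $u=u_R$. By freeness, it has dependent columns at every $u$. Taking $u=Du_R$ gives $\mu_0\in\sum_mK_m(Du_R)$, that is, $D\mu_0\in\sum_mK_m(u_R)$. The vectors $D\mu_0$ span $\R^\Omega$, so $\bigoplus_mK_m(u_R)=\R^\Omega$. Thus $\sum_m(|T_m|-|B_m|+1)=|\Omega|$, which says that $\Phi_u$ is square.
\end{proof}

When $\Phi_u$ is invertible, let $P_m(u)$ be the projection onto $K_m(u)$ along the other summands. By Cramer's rule, its entries are integer polynomials in $u$ divided by $\det\Phi_u$. Set $P_m=0$ for $m\notin M_\sigma$. Note that $x_m=P_m(u_R)\mu_0$. For $g\in G$ and a permutation $\tau$ of $M$, define
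\[
\Gamma_{g,\tau}(u)=\sum_{m\in M}g(\tau(m),\cdot)\cdot P_m(u)\mu_0.
\]

\begin{lem}\label{lem:sign}
If $G$ has no blind spot and $\sigma$ is not partitional, then $\Gamma_{g,\tau}(u_R)>\Gamma_{g,\tau}(u_S)$ for some $g$ and $\tau$.
\end{lem}

\begin{proof}
Suppose not. Since $\sum_mP_m(u)$ is the identity, the average of $\Gamma_{g,\tau}(u)$ over $\tau$ does not depend on $u$. Hence $\Gamma_{g,\tau}(u_R)=\Gamma_{g,\tau}(u_S)$ for all $g$ and $\tau$. Clearing denominators gives polynomial equations over $\mathbb F$ in $(u_S,u_R)$, which must hold identically. So each $\Gamma_{g,\tau}$ is constant on $\{u:\det\Phi_u\neq0\}$.

Write $P_m=P_m(u_R)$, with entries $P_m(i,j)$ for $i,j\in\Omega$. By \eqref{eq:scale}, $P_m(Du_R)=D^{-1}P_mD$, so
\[
\Gamma_{g,\tau}(Du_R)=\sum_{i,j\in\Omega}\frac{D_j}{D_i}\,\mu_0(j)\sum_{m\in M}g(\tau(m),i)P_m(i,j).
\]
The functions $D_j/D_i$ with $i\neq j$ and the constant function are linearly independent. Therefore
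\begin{equation}\label{eq:offdiag}
\sum_{m\in M}g(\tau(m),i)P_m(i,j)=0\quad\text{for all }g,\ \tau,\text{ and }i\neq j.
\end{equation}

Fix $i\neq j$. As $i$ is not a blind spot, $g(m',i)\neq g(m'',i)$ for some $g\in G$ and $m',m''\in M$. Given distinct $m_1,m_2\in M$, apply \eqref{eq:offdiag} to a permutation that takes $(m_1,m_2)$ to $(m',m'')$, and to the permutation with these two values exchanged. Subtracting gives $P_{m_1}(i,j)=P_{m_2}(i,j)$. The numbers $P_m(i,j)$ are thus all equal, and they sum to zero, so they vanish.

Hence every $P_m$ is a diagonal projection, with entries in $\{0,1\}$. From $x_m=P_m\mu_0$ we get $\sigma(m|\omega)\in\{0,1\}$ for all $m$ and $\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $g$ and $\tau$ from Lemma \ref{lem:sign}, and rename the messages so that $\tau$ becomes the identity. Write $g_m=g(m,\cdot)$ and $y_m=P_m(u_S)\mu_0$. By Lemma \ref{lem:span}, there is $\dot v\in\R^\Omega$ such that
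\begin{equation}\label{eq:vdot}
y\cdot(\dot v+g_m)=0\quad\text{for all }m\text{ and all }y\in K_m(u_S).
\end{equation}
So, on $T_m$, the vector $\dot v+g_m$ is a combination of the vectors $u_S(a)-u_S(b)$ with $a,b\in B_m$. That is, there is $\dot\rho_m\in\R^A$, supported in $B_m$ and summing to zero, with $u_S(\dot\rho_m)=\dot v+g_m$ on $T_m$.

For small $\lambda>0$, $\rho'_m=\rho_m+\lambda\dot\rho_m$ is a lottery with support $B_m$, so $(\sigma,\rho')$ is R-BR. Moreover,
\[
u_S(\rho'_m,\omega)-\lambda g(m,\omega)\leq v(\omega)+\lambda\dot v(\omega)\quad\text{for all }m\text{ and }\omega.
\]
Indeed, this is an equality on $T_m$, and outside $T_m$ it is strict at $\lambda=0$. Since $m$ is sent only in states in $T_m$, the schedule $\lambda g$ supports $(\sigma,\rho')$. By Lemma \ref{lem:prices}, this profile is a $G$-equilibrium that needs one cap.

Finally, $\sum_mx_m=\mu_0=\sum_my_m$ and \eqref{eq:vdot} give
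\[
U_S(\sigma,\rho')-U_S(\sigma,\rho)=\lambda\sum_mx_m\cdot(\dot v+g_m)=\lambda\sum_m(x_m-y_m)\cdot g_m.
\]
This equals $\lambda(\Gamma_{g,\tau}(u_R)-\Gamma_{g,\tau}(u_S))>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

The next lemma combines prices with the perturbation argument that \citet{KL} use under full commitment.

\begin{lem}\label{lem:onlyif}
Suppose $u_R$ satisfies partitional-unique-response. If a partitional $G$-equilibrium attains the $G$-payoff, then so does a partitional cheap-talk equilibrium.
\end{lem}

\begin{proof}
Let $(\sigma,\rho)$ be that $G$-equilibrium, and let $h$ support it. Let $t^*\in[0,1]$ be the smallest $t\geq0$ such that $th$ supports it.

Suppose $t^*>0$. Then, for the schedule $t^*h$, some inequality in \eqref{eq:support} with a positive right side binds, since otherwise $t$ could be lowered. So there are a state $\omega$, which sends some $m$, and a message $m'\in M_\sigma$ with
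\[
u_S(\rho_{m'},\omega)-u_S(\rho_m,\omega)=t^*\big(h(m',\omega)-h(m,\omega)\big)>0.
\]
Let $\omega$ send $m'$ with a small probability. The schedule $t^*h$ supports the new profile. The profile is R-BR, because Receiver's responses to the messages in $M_\sigma$ were strictly optimal. It is thus a $G$-equilibrium with a strictly higher payoff, a contradiction.

Hence $t^*=0$. Giving every unsent message the response to some sent message now yields a cheap-talk equilibrium.
\end{proof}

\emph{Part (ii).} This is the contrapositive of Lemma \ref{lem:onlyif}. The lemma also gives Corollary \ref{cor:mono}. If $G'$ is stronger than $G$, a partitional cheap-talk equilibrium that attains the $G'$-payoff is a partitional $G$-equilibrium that attains the $G$-payoff.

\medskip
\emph{Part (i).} Only the if direction remains. Take a free environment in which $G$ is not valuable, and a Sender-preferred cheap-talk equilibrium in reduced form. It attains the $G$-payoff, so it is partitional by Proposition \ref{prop:key}. Thus $G$-committed Sender does not value randomization.

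If $|A|=2$ or $|\Omega|=1$, this argument works for every $G$, because in a free environment every equilibrium in reduced form is partitional. In the first case Sender is never indifferent between distinct lotteries. In the second, Receiver has a unique best response.

\medskip
\emph{Part (iii).} Let $\omega_0$ be a blind spot and let $p=\mu_0(\omega_0)$. Consider the following payoffs, where $\omega$ stands for any state other than $\omega_0$.
\[
\begin{array}{c|cccc}
&a_1&a_2&a_3&\text{other actions}\\\hline
u_S(\cdot,\omega_0)&1/2&0&1&0\\
u_S(\cdot,\omega)&0&1/2&1&0\\
u_R(\cdot,\omega_0)&1-p&0&-2(1-p)&-3\\
u_R(\cdot,\omega)&-2p&0&p&-3
\end{array}
\]
Take any payoffs close enough to these that satisfy partitional-unique-response. After an affine rescaling into $(0,1)$, they form a positive share of environments. They have three properties.
\begin{enumerate}
\item[(a)] Action $a_1$ is Receiver's best response in $\omega_0$. For some $\theta$ near $1/2$, both $a_2$ and $a_3$ are best responses to a message sent with probability $\theta$ in $\omega_0$ and with probability one elsewhere.
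\item[(b)] Receiver strictly prefers $a_3$ to $a_2$ in each $\omega\neq\omega_0$, and $a_2$ to $a_3$ at the prior.
\item[(c)] Let $\Lambda=\{\alpha\in\Delta A:u_S(\alpha,\omega_0)\leq u_S(a_1,\omega_0)\}$, and let $\alpha^*$ be the mixture of $a_2$ and $a_3$ for which this inequality binds. In each $\omega\neq\omega_0$, $\alpha^*$ is Sender's unique best lottery in $\Lambda$.
\end{enumerate}
To check (c), note that the vertices of $\Lambda$ are the pure actions other than $a_3$, and one nearly even mixture of $a_3$ with each action outside $\{a_1,a_3\}$. In state $\omega\neq\omega_0$, $\alpha^*$ yields about $3/4$ and every other vertex yields at most about $1/2$.

By (a) and (c), there is a cheap-talk equilibrium in which the message in (a) induces $\alpha^*$ and a second message, sent only in $\omega_0$, induces $a_1$. Unsent messages also induce $a_1$.

Now take any $G$-equilibrium $(\sigma,\rho)$. The messages sent in $\omega_0$ together carry all the probability of $\omega_0$ and at most all the probability of each other state. By (b), Receiver strictly prefers $a_2$ to $a_3$ after at least one of them. That message never leads to $a_3$, so its lottery lies in $\Lambda$. Since $\omega_0$ is a blind spot, Sender may switch in $\omega_0$ to any message in $M_\sigma$. Hence $\rho_m\in\Lambda$ for all $m\in M_\sigma$.

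So in no state does Sender earn more than in the cheap-talk equilibrium above, and $G$ is not valuable. To earn as much, he must induce $\alpha^*$ in every $\omega\neq\omega_0$. This is impossible in a partitional equilibrium, where Receiver does not mix on path. Thus $G$-committed Sender values randomization.\qed

\subsection{Proof of Theorem \ref{thm:ct}}

Free environments are generic, so Proposition \ref{prop:key} gives the first claim. For the second, apply it to a Sender-preferred cheap-talk equilibrium in reduced form.\qed

\subsection{Proof of Theorem \ref{thm:share}}

We treat all payoffs as independent uniform random variables. Put
\[
k=|A|,\qquad L=\log k,\qquad N=\left(\frac{L}{n+1}\right)^{n-1},\qquad\delta=L^{-n}.
\]
Throughout, $k$ is large. A quantity is \emph{negligible} if it is $O(L^{-j})$ for every $j$. In the proofs of parts (i) and (ii), no error bound depends on the prior.

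\subsubsection{Counting best responses}

Let $|\Omega|=n$. Let $A^-_\omega$ be the set of actions that are best responses to some belief with $\mu(\omega)\geq1-\delta$. Define $A^+_\omega$ in the same way, using beliefs with $\mu(\omega)>\delta$. Both sets depend only on $u_R$.

We use the following result of \citet{AW}. For $k$ independent uniform points in a simple $n$-dimensional polytope with $r$ vertices, the expected number of vertices of their convex hull is $(1+o(1))\,rn(n+1)^{-(n-1)}\log^{n-1}k$. For the cube, this is $(1+o(1))2^nnN$.

\begin{lem}\label{lem:geometry}
We have $\E|A^+_\omega|\leq(1+o(1))N$. For each $\varepsilon>0$, the probability that $|A^-_\omega|<(1-\varepsilon)N$ is negligible.
\end{lem}

\begin{proof}
Identify $\Omega$ with $\{1,\dots,n\}$ and each action $a$ with the point $z=\mathbf1-u_R(a)\in[0,1]^n$. Call a point \emph{active} if it minimizes $\mu\cdot z$ among the $k$ points for some non-zero $\mu\geq0$. Let $\ell=(\log L)^2$, so that $e^{-c\ell}$ is negligible for each $c>0$.

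\emph{Step 1: where the active points lie.}
Let $w_i=-\log z_i$ and $s=k\prod_iz_i$. In the coordinates $(w_1,\dots,w_{n-1},s)$, the intensity $k\,dz$ of the points is Lebesgue measure. For given $s$, the vector $(w_1,\dots,w_{n-1})$ ranges over a simplex of volume $(L-\log s)^{n-1}/(n-1)!$.

The \emph{band} is the region $e^{-\ell}\leq s\leq\ell$. The number of points in it is binomial with mean $O(\ell L^{n-1})$. The expected number of points with $s<e^{-\ell}$ is negligible. A point at $z$ can be active only if $\prod_i[0,z_i)$ contains no point, which has probability at most $e^{-s/2}$. So the expected number of active points with $s>\ell$ is also negligible. By the Cauchy--Schwarz inequality, any event of negligible probability thus contributes $o(1)$ to the expected number of active points.

Let $\mathcal E$ be the event that all active points lie in the band and that every box $\prod_i[0,\beta_i)\subseteq[0,1]^n$ of volume at least $\ell/k$ contains a point. Rounding the sides down to powers of two leaves $O(L^n)$ boxes, each empty with probability at most $\exp(-\ell/2^n)$. So $\mathcal E$ fails with negligible probability.

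Call a point in the band \emph{typical} if $w_i\geq3\ell$ for all $i$ and $|w_i-w_j|\geq3\ell$ for all $i\neq j$. For each $s$, this excludes $O(1)$ slabs of width $O(\ell)$. So the expected number of atypical points in the band is $O(\ell^2L^{n-2})=o(N)$. Let $V_\omega$ count the typical active points whose smallest coordinate is $z_\omega$.

\emph{Step 2: beliefs at typical points.}
Assume $\mathcal E$. Let a typical $z$ minimize $\mu\cdot z$, where $\mu\geq0$ is scaled so that $\mu\cdot z=1$. The box with sides $\beta_i=\min\{1,1/(n\mu_i)\}$ contains no point, so
\[
\prod_i\beta_i<\ell/k\leq\ell e^\ell\prod_iz_i.
\]
Since $\mu_iz_i\leq1$, we have $\beta_i\geq z_i/n$ for all $i$. Hence $\beta_i\leq n^{n-1}\ell e^\ell z_i$, which is less than one because $z_i\leq e^{-3\ell}$. So $\beta_i=1/(n\mu_i)$, and
\begin{equation}\label{eq:normal}
e^{-2\ell}\leq\mu_iz_i\leq1\quad\text{for all }i.
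\end{equation}
If $z_\omega$ is the smallest coordinate, then $\mu_j/\mu_\omega\leq e^{2\ell}z_\omega/z_j\leq e^{-\ell}$ for $j\neq\omega$. The belief proportional to $\mu$ thus puts mass at most $ne^{-\ell}\leq\delta$ outside $\omega$. Consequently, on $\mathcal E$,
\begin{equation}\label{eq:sandwich}
V_\omega\leq|A^-_\omega|\leq|A^+_\omega|\leq V_\omega+\#\{\text{atypical points in the band}\}.
\end{equation}

\emph{Step 3: the mean.}
Let $f$ be the number of vertices of the convex hull of the points. Each vertex is active after one of the $2^n$ reflections of the cube. By symmetry and Step 1, $\E f\leq2^n(n\E V_\omega+o(N))$. Conversely, a typical active point lies in $[0,1/2)^n$ and on the boundary of the hull, so it is almost surely a vertex. Hence $2^nn\E V_\omega\leq\E f$. The result of Affentranger and Wieacker gives $\E V_\omega=(1+o(1))N$. With \eqref{eq:sandwich} and Step 1, this proves the first claim.

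\emph{Step 4: concentration.}
Let $\tilde V$ count the typical points $z$ with smallest coordinate $z_\omega$ for which some $\mu$ satisfies $\mu\cdot z=1$, \eqref{eq:normal}, and $\mu\cdot y\geq1$ for all points $y$ in the band. On $\mathcal E$, we have $\tilde V=V_\omega$.

Suppose $\mu$ satisfies \eqref{eq:normal} and a point $y$ in the band has $\mu\cdot y<1$. Then $y_i/z_i\leq e^{2\ell}$ for all $i$. Also $\prod_i(y_i/z_i)\geq e^{-\ell}/\ell\geq e^{-2\ell}$. So $|\log(y_i/z_i)|\leq2n\ell$ for all $i$. Thus whether $z$ is counted depends only on the points within sup-distance $2n\ell$ of it in $(w_1,\dots,w_{n-1})$.

Let $q=O(\ell L^{n-1}/k)$ be the volume of the band. The distributions $\mathrm{Binomial}(k,q)$ and $\mathrm{Poisson}(kq)$ are within $kq^2$ in total variation. So we may replace the points in the band by a Poisson process of intensity $k$, using a coupling that fails with negligible probability. By Cauchy--Schwarz, $\E\tilde V=(1+o(1))N$ under this process.

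Divide the band into $O(L^{n-1})$ cells according to the integer parts of $w_1,\dots,w_{n-1}$. The contribution of a cell to $\tilde V$ is bounded by a Poisson variable of mean at most $\ell$. For each fixed integer $j\geq1$, its norm $\|\cdot\|_{2j}$ is therefore $O(\ell)$. Group the cells by the residues of their indices modulo $\lceil4n\ell\rceil+2$. There are $O(\ell^{n-1})$ groups, and the contributions within a group are independent. By the Marcinkiewicz--Zygmund inequality, a sum of $J$ independent centered variables of norm at most $K$ has norm $O(K\sqrt J)$. Summing over groups,
\[
\|\tilde V-\E\tilde V\|_{2j}=O\big(\ell^nL^{(n-1)/2}\big).
\]
By Markov's inequality, a deviation of $\varepsilon N/2$ has probability $O\big((\ell^{2n}/L^{n-1})^j\big)$. Since $j$ is arbitrary and $n\geq2$, this probability is negligible. The second claim now follows from \eqref{eq:sandwich}.
\end{proof}

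\subsubsection{Fixed state space}

We may assume partitional-unique-response. Given a partition $\Pi$ of $\Omega$, let $b(\omega)$ be Receiver's response to the cell containing $\omega$, and let $v(\omega)=u_S(b(\omega),\omega)$. Call $\Pi$ \emph{optimal} if it attains the full-commitment payoff. By Theorem \ref{thm:main}, almost surely, full commitment has no value if and only if some partition is optimal. The following test is a special case of persuasion duality \citep[see][]{DK}.

\begin{lem}\label{lem:test}
The partition $\Pi$ is optimal if and only if $\mu\cdot u_S(a)\leq\mu\cdot v$ whenever $a$ is a best response to the belief $\mu$.
\end{lem}

\begin{proof}
If the inequalities hold, averaging them over posteriors bounds the payoff of any R-BR profile by $\mu_0\cdot v$. Suppose one fails, at $(\mu,a)$. Let each state $\omega$ send a new message with probability $\varepsilon\mu(\omega)/\mu_0(\omega)$, and let that message induce $a$. For small $\varepsilon$, Receiver's other responses remain optimal, and Sender gains $\varepsilon\mu\cdot(u_S(a)-v)>0$.
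\end{proof}

Now let $|\Omega|=n$. We prove part (i).

\emph{Upper bound.}
By Lemma \ref{lem:test}, an optimal partition satisfies
\begin{equation}\label{eq:nec}
u_S(a,\omega)\leq v(\omega)+2\delta\quad\text{for all }\omega\text{ and all }a\in A^-_\omega.
\end{equation}
Fix $\varepsilon\in(0,1)$ and let $N_0=\lceil(1-\varepsilon)N\rceil$. Let $\mathcal R$ be the event that $|A^-_\omega|\geq N_0$ for all $\omega$. It fails with negligible probability by Lemma \ref{lem:geometry}.

Let $X$ be the maximum of $r$ independent uniform variables. Let $Y$ be the maximum of $j=\max\{N_0-r,0\}$ further ones, with $Y=0$ if $j=0$. The density of $X$ is at most $r$, so
\begin{equation}\label{eq:max}
\Pr(Y\leq X+2\delta)\leq\frac r{r+j}+2r\delta\leq r\left(\frac1{N_0}+2\delta\right).
\end{equation}

Given $u_R$, the conditions \eqref{eq:nec} for different states are independent. By \eqref{eq:max} with $r=1$, the probability that some partition is optimal is at most
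\[
\Pr(\mathcal R^c)+\Bell(n)(1/N_0+2\delta)^n.
\]
Since $\delta N\to0$ and $\varepsilon$ is arbitrary, that probability is at most $(1+o(1))\Bell(n)N^{-n}$.

\emph{Lower bound.}
Fix $\Pi$ and let $\eta=n^2\delta$. Suppose that
\begin{equation}\label{eq:suff}
u_S(a,\omega)\leq v(\omega)-\eta\quad\text{for all }\omega\text{ and all }a\in\big(A^+_\omega\cup b(\Omega)\big)\setminus\{b(\omega)\}.
\end{equation}
We claim that $\Pi$ is optimal. If $a\in b(\Omega)$, then $u_S(a)\leq v$ in every state. Suppose $a\notin b(\Omega)$ is a best response to $\mu$. A state with $\mu(\omega)\geq1/n$ contributes at most $-\eta/n=-n\delta$ to $\mu\cdot(u_S(a)-v)$. Every other state contributes at most zero if $\mu(\omega)>\delta$, and at most $\delta$ otherwise. Lemma \ref{lem:test} gives the claim.

A uniform variable exceeds each of $x-1$ others by $\eta$ with probability at least $\phi(x)=(1-\eta)^x/x$. The function $\phi$ is decreasing and log-convex. By Jensen's inequality and Lemma \ref{lem:geometry}, the probability of \eqref{eq:suff} is at least
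\[
\E\prod_\omega\phi(|A^+_\omega|+n)\geq\prod_\omega\phi(\E|A^+_\omega|+n)\geq(1-o(1))N^{-n}.
\]

It remains to bound the overlaps. Almost surely, distinct maps from $\Omega$ to $A$ give Sender distinct payoffs. So two distinct partitions can both be optimal only if they induce the same map $b$. That requires two disjoint non-empty sets of states to have the same best response. Best responses to disjoint sets are independent and uniform on $A$, so this has probability $O(1/k)$. Summing over partitions gives the lower bound $(1-o(1))\Bell(n)N^{-n}$.

\subsubsection{Arbitrary state space}

\begin{lem}\label{lem:uniform}
Uniformly over all $\Omega$ with $|\Omega|\geq n$ and all interior priors, the share of environments in which full commitment has no value is $O(L^{-n(n-1)})$.
\end{lem}

\begin{proof}
Fix $\Omega'\subseteq\Omega$ with $n$ states. Define $A^-_\omega$ for $\omega\in\Omega'$, and the event $\mathcal R$, using only beliefs supported in $\Omega'$ and taking $\varepsilon=1/2$.

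For a non-empty $B\subseteq A$, let $v_B(\omega)=\max_{a\in B}u_S(a,\omega)$. For $a\in B$, let $\Omega_a$ be the set of states in which $a$ attains this maximum. Let $O_B$ be the event that, for each $a\in B$, the set $\Omega_a$ is non-empty and $a$ is Receiver's best response to it. Let $I_B$ be the event that \eqref{eq:nec} holds on $\Omega'$ with $v=v_B$.

Suppose full commitment has no value. By Theorem \ref{thm:main} and Lemma \ref{lem:onlyif}, almost surely some partitional cheap-talk equilibrium is optimal. If $B$ is the set of actions it induces, then $O_B$ holds by the equilibrium conditions and $I_B$ holds by Lemma \ref{lem:test}.

Fix $B$ with $|B|=r$. The events $\mathcal R$ and $O_B$ are determined by $u_R$ and by Sender's payoffs from the actions in $B$. Conditional on these payoffs, and on $\mathcal R$, the probability of $I_B$ is at most
\[
\Psi=\prod_{\omega\in\Omega'}\min\{1,v_B(\omega)+2\delta\}^{\max\{N_0-r,0\}}.
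\]
The variable $\Psi$ depends only on $u_S$, and $\E\Psi\leq r^n(1/N_0+2\delta)^n$ by \eqref{eq:max}. Given $u_S$, the sets $\Omega_a$ are fixed and almost surely disjoint. So $O_B$ has conditional probability at most $k^{-r}$, as in the computation of \citet{KL} for $B=A$. Hence $\Pr(\mathcal R\cap O_B\cap I_B)\leq k^{-r}\E\Psi$.

Summing over $B$ and using $\binom kr k^{-r}\leq1/r!$, the share is at most
\[
\Pr(\mathcal R^c)+\left(\frac1{N_0}+2\delta\right)^n\sum_{r\geq1}\frac{r^n}{r!}=O(N^{-n}).\qedhere
\]
\end{proof}

Apply the lemma with $n+1$ in place of $n$. State spaces with more than $n$ states then have share $O(L^{-n(n+1)})$, which is of smaller order than the share in part (i). This proves part (ii).

\subsubsection{Cheap talk with many actions}

We prove part (iii). Label the states by the integers modulo $n$. For each $i$, consider the segment of beliefs supported in $\{i,i+1\}$ with $\mu(i)\geq1-L^{-2}$. By Lemma \ref{lem:geometry} for two states, the number of best responses along this segment tends to infinity in probability. They are optimal on consecutive intervals, and neighboring ones tie at a belief in the segment.

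Fix an integer $J$. With probability tending to one, we can therefore choose $J$ disjoint groups of $2n$ actions, as a function of $u_R$, with the following property. Each group consists of pairs $\{a_i,b_i\}$, one for each state $i$, such that $a_i$ and $b_i$ are both best responses to a belief $\nu_i$ in segment $i$. The beliefs $\nu_i$ approach the vertices of $\Delta\Omega$, so for large $k$ the prior is a positive combination of them. Hence some $\sigma$ induces each $\nu_i$ through a message $m_i$. Under $\sigma$, state $i+1$ sends only $m_i$ and $m_{i+1}$.

Fix $\varepsilon\in(0,1/4)$ and one group. Suppose that, for every $i$,
\[
u_S(a_i,i)=u_S(b_i,i)=1-2\varepsilon,\qquad u_S(a_i,i+1)=1-\varepsilon,
\]
and that all of Sender's other payoffs from the group equal $1-3\varepsilon$. Let Receiver answer $m_i$ with $a_i$ with probability $q_i$ and with $b_i$ otherwise, and let her treat unsent messages like $m_1$. Sender's $n$ indifference conditions form a non-singular linear system with solution $q_i=1/2$. In each state, the remaining messages $m_j$ are strictly worse. So there is a cheap-talk equilibrium with payoff above $1-3\varepsilon$ whenever Sender's payoffs from the group lie in a neighborhood of these values. The neighborhood depends only on $n$ and $\varepsilon$.

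Given $u_R$, the $J$ groups are independent trials with the same positive chance of success. Letting $k\to\infty$ and then $J\to\infty$, the cheap-talk payoff exceeds $1-3\varepsilon$ with probability tending to one.

By contrast, all partitional equilibria together use at most $2^n$ actions, from a set determined by $u_R$. The probability that one of them gives Sender more than $1-3\varepsilon$ in some state is at most $3n2^n\varepsilon$. As $\varepsilon$ is arbitrary, cheap-talk Sender values randomization with probability tending to one. Theorem \ref{thm:ct} gives the claim about $G$.\qed

\subsection{Policies without a list of messages}\label{app:list}

Suppose that the statistics depend only on the message, as for a GPA cap, and that every policy must have $M'=M$. Lemma \ref{lem:prices} then holds with $m'$ ranging over all of $M$ in \eqref{eq:support}. The proof of Theorem \ref{thm:main}(iii) is unchanged. For the rest of Theorems \ref{thm:main} and \ref{thm:ct}, we only need to deter unsent messages in two proofs.

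In Lemma \ref{lem:onlyif}, let $m_0$ minimize $h$ over $M$, and give every unsent message the response $\rho_{m_0}$. If $\omega$ sends $m$, $m'$ is unsent, and $t\in[0,1]$, then
\[
u_S(\rho_{m_0},\omega)-u_S(\rho_m,\omega)\leq h(m_0)-h(m)\leq t\big(h(m_0)-h(m)\big)\leq t\big(h(m')-h(m)\big).
\]
So unsent messages remain unattractive as prices fall.

In Proposition \ref{prop:key}, it suffices to answer unsent messages with a lottery $\alpha$ such that $u_S(\alpha,\omega)<v(\omega)$ for all $\omega$. If there is no such lottery, the minimax theorem gives a belief $y$ with $y\cdot u_S(a)\geq y\cdot v$ for all $a$. Since $u_S(\rho_m)\leq v$, this forces $y\in K_m(u_S)$ for every $m\in M_\sigma$. A non-partitional equilibrium has at least two sent messages, so this contradicts Lemma \ref{lem:direct}.

\end{document}
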